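\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\zero}{\vec{0}}
\newcommand{\one}{\vec{1}}
\newcommand{\xopt}{\vec{x}^*}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vz}{\vec{z}}
\newcommand{\vu}{\vec{u}}
\newcommand{\vv}{\vec{v}}
\newcommand{\vw}{\vec{w}}
\newcommand{\vo}{\vec{o}}

\allowdisplaybreaks
\begin{document}

\title{A Single-Loop Parallel Algorithm for\\ Non-Monotone DR-Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Ene and Nguyen showed that a non-negative DR-submodular function can be maximized under a cardinality constraint, up to a factor of $1/e-\eps$, in $O(\log n\log(1/\eps)/\eps^3)$ adaptive rounds. We give a short, self-contained proof of this theorem with the better bound $O(\log(n/\eps)/\eps^2)$. Our algorithm is continuous greedy with a fixed step size, in which the gradient is taken at $(1+\eps)\vx$ and no coordinate may grow by more than a factor of $1+\eps$ per step. It evaluates one gradient per round, and it needs no phases, thresholds, line search, or estimate of the optimal value. The analysis compares each step with the optimal solution from which the coordinates at their growth limit have been deleted. The same proof applies to every down-closed convex constraint.
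\end{abstract}

\section{Introduction}

We consider the problem of maximizing a non-negative DR-submodular function $f$, not necessarily monotone, over the vectors $\vx\in[0,1]^n$ with $\|\vx\|_1\le k$. Examples of such objectives arise from multilinear extensions of submodular set functions and from MAP inference for determinantal point processes~\cite{GKT12,BLKB17}. The classical approach is the continuous greedy algorithm~\cite{Vondrak08}, whose measured variants give a $1/e-\eps$ approximation for non-monotone objectives~\cite{FNS11,CJV15,BLKB17}. These methods take many small steps, and each step has to wait for the previous one.

Balkanski and Singer~\cite{BS18} proposed to measure this waiting by \emph{adaptivity}: the number of rounds of oracle queries, where the polynomially many queries of a round may depend only on the answers from earlier rounds. For monotone objectives and a cardinality constraint, $O(\log n/\eps^2)$ rounds suffice for a $1-1/e-\eps$ approximation~\cite{BRS19,EN19,CQ19}. For non-monotone objectives, Ene, Nguyen, and Vladu~\cite{ENV19} reached $1/e-\eps$ under packing and matroid constraints, with a number of rounds that is quadratic in $\log n$. Ene and Nguyen~\cite{EN20} then obtained $O(\log n\log(1/\eps)/\eps^3)$ rounds for a cardinality constraint. More recently, Chen, Chen, and Kuhnle~\cite{CCK25} gave a randomized combinatorial algorithm for set functions with the same ratio and $O(\log n\log k/\eps^5)$ rounds.

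The algorithm of~\cite{EN20} guesses the optimal value and maintains two coupled solutions. It runs in phases, sweeps through decreasing thresholds in each phase, and searches for a step size in each iteration. Its analysis distinguishes the ways in which a phase can end, and a further argument controls the error of the search. We show that none of this is needed, and that one loop gives a stronger result.

\begin{theorem}
\label{thm:main}
Let $f\colon[0,1]^n\to\R_+$ be differentiable and DR-submodular, and let $k\in\R_+$ and $\eps>0$. There is an algorithm for maximizing $f$ over $\{\vx\in[0,1]^n\colon\|\vx\|_1\le k\}$ such that:
\begin{itemize}
\item It is deterministic, given an oracle for $\nabla f$;
\item It returns a feasible solution whose value is at least $\frac1e-\eps$ times the optimum;
\item It uses $O\left(\frac{\log(n/\eps)}{\eps^2}\right)$ adaptive rounds, each consisting of one evaluation of $\nabla f$.
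\end{itemize}
\end{theorem}

The statement has content only for $\eps<1/e$. In this range and for $n\ge2$, we have $\log(n/\eps)=O(\log n\log(1/\eps))$. Thus Theorem~\ref{thm:main} implies the main theorem of~\cite{EN20}, under the same hypotheses, and saves a factor of at least order $1/\eps$ in the number of rounds.

\medskip
{\bf Techniques and earlier work.} The components of our algorithm are known. The update is the variant of measured continuous greedy from~\cite{CJV15,BLKB17}. Limiting the multiplicative growth of each coordinate comes from parallel algorithms for positive linear programs~\cite{LN93,Young01}, and Chekuri and Quanrud~\cite{CQ19} used it for submodular objectives. The closest work is~\cite{ENV19}, which combines such a limit with the gradient at the future point $(1+\eps)\vx$, so that the gain of a step is never overestimated. There the steps are chosen by multiplicative weights, or by epochs and buckets of gradient values.

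What we add is a different way to choose and analyze the step. We put the growth limit into the linear program that continuous greedy already solves. A constraint that is slack at the optimum of a linear program can be dropped, so the step is as good as any step that avoids the coordinates whose limit is tight. Such a coordinate has just been multiplied by $1+\eps$, which can happen to it only $O(\log(n/\eps)/\eps)$ times. If we take $1/\eps$ times as many steps, each coordinate of the optimal solution is available for comparison in all but an $O(\eps)$ fraction of them. By submodularity, this costs an $O(\eps)$ fraction of the optimal value.

\section{Preliminaries}

A function $f\colon[0,1]^n\to\R_+$ is \emph{DR-submodular} if the gain from raising a coordinate by a given amount at a point $\vx$ is at least the gain from the same raise at any point $\vy\ge\vx$, as long as all the points lie in the cube. As in~\cite{EN20}, we take $f$ to be differentiable, and then the condition is equivalent to $\nabla f(\vx)\ge\nabla f(\vy)$ for all $\vx\le\vy$.

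\medskip
{\bf Basic notation.} Inequalities between vectors are coordinate-wise, $\vx\circ\vy$ is the coordinate-wise product, and $\one_A$ is the indicator vector of $A\subseteq[n]$. We write $P$ for the feasible region and $\xopt$ for a maximizer of $f$ over $P$. The case $k=0$ is trivial, so we assume $k>0$ and set $\vu=\min\{1,k\}\cdot\one$. We use only the following properties of $P$: it is compact, convex, and down-closed (if $\zero\le\vx\le\vy\in P$ then $\vx\in P$); it contains $\vu/n$; and all of its points are at most $\vu$.

\medskip
The next lemma collects standard facts. Part (3) is a version of the inequality behind measured continuous greedy~\cite{FNS11,CJV15}.

\begin{lemma}
\label{lem:concave}
Let $f\colon[0,1]^n\to\R_+$ be DR-submodular and let $\vx,\vy\in[0,1]^n$.
\begin{itemize}
\item[(1)] If $\vx\le\vy$, then $\langle\nabla f(\vy),\vy-\vx\rangle\le f(\vy)-f(\vx)\le\langle\nabla f(\vx),\vy-\vx\rangle$.
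\item[(2)] If $\vy=(1+\eps)\vx$ with $\eps\ge0$, then $f(\vy)\le(1+\eps)f(\vx)$.
\item[(3)] $f(\vx+(\one-\vx)\circ\vy)\ge(1-\|\vx\|_\infty)f(\vy)$.
\end{itemize}
\end{lemma}
\begin{proof}
Along a segment with a non-negative direction, the derivative of $f$ is non-increasing, so $f$ is concave there. This gives (1). Concavity between $\zero$ and $\vy$, together with $f(\zero)\ge0$, gives (2). For (3), we may assume that $\theta=\|\vx\|_\infty>0$. The point $\vy'=\vy+(\one-\vy)\circ\vx/\theta$ satisfies $\vy\le\vy'\le\one$, and $\vx+(\one-\vx)\circ\vy=(1-\theta)\vy+\theta\vy'$. Now use concavity and $f(\vy')\ge0$.
\end{proof}

\section{The algorithm}

Algorithm~\ref{alg:main} takes a parameter $\eps\in(0,1/e)$, and we will show that its approximation ratio is $1/e-3\eps$. We call the constraint $\eta\vv\le\eps\vx^{(t)}$ on line~\ref{line:lp} the \emph{growth limit}. It guarantees that $\vx^{(t+1)}\le\vz^{(t)}$.

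\begin{algorithm}[ht]
\caption{Continuous greedy with a growth limit.}
\label{alg:main}
\begin{algorithmic}[1]
\State $T\gets\lceil 5\ln(n/\eps)/\eps^2\rceil$ and $\eta\gets1/T$
\State $\vx^{(1)}\gets\eta\vu/n$
\For{$t=1$ to $T-1$}
  \State $\vz^{(t)}\gets(1+\eps)\vx^{(t)}$
  \State $\vv^{(t)}\gets\arg\max\left\{\langle\nabla f(\vz^{(t)}),\vv\rangle\colon\ \vv\in P,\ \ \vv\le\one-\vx^{(t)},\ \ \eta\vv\le\eps\vx^{(t)}\right\}$ \label{line:lp}
  \State $\vx^{(t+1)}\gets\vx^{(t)}+\eta\vv^{(t)}$
\EndFor
\State \Return $\vx^{(T)}$
\end{algorithmic}
\end{algorithm}

{\bf Finding the direction on line~\ref{line:lp}.} The linear program has a budget of $k$ and an upper bound on each coordinate. To solve it, we go through the coordinates with positive partial derivative in decreasing order of that derivative, breaking ties by index, and give each one as much as its upper bound and the remaining budget allow. This takes one sort and one prefix sum, and no further oracle queries.

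\section{Analysis of the approximation guarantee}
\label{sec:approx}

We first check that the iterates are feasible and that the gradient is only evaluated inside the cube. We will use the inequality $(1-\eta)^{T-1}=(1+\frac1{T-1})^{-(T-1)}\ge1/e$.

\begin{lemma}
\label{lem:invariants}
For $t\le T$, we have $\vx^{(t)}\in P$. For $t<T$, we have $1-\|\vz^{(t)}\|_\infty\ge(1-\eta)^t-\eps>0$.
\end{lemma}
\begin{proof}
The vector $\vx^{(t)}$ is $1/T$ times a sum of $t\le T$ points of $P$. Since $P$ is convex and contains $\zero$, it contains $\vx^{(t)}$. Next, $\vx^{(1)}\le\eta\one$, and the constraint $\vv\le\one-\vx^{(t)}$ gives $\one-\vx^{(t+1)}\ge(1-\eta)(\one-\vx^{(t)})$. By induction, $1-\|\vx^{(t)}\|_\infty\ge(1-\eta)^t$. Finally, $\|\vz^{(t)}\|_\infty\le\|\vx^{(t)}\|_\infty+\eps$, and $(1-\eta)^t\ge1/e>\eps$ for $t<T$.
\end{proof}

We say that a coordinate is \emph{blocked} in iteration $t$ if its growth limit is tight. Let $B_t$ be the set of blocked coordinates, and let $\vo^{(t)}$ be the optimal solution with these coordinates set to zero:
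\[ B_t=\left\{i\in[n]\colon\eta\vv^{(t)}_i=\eps\vx^{(t)}_i\right\},\qquad\vo^{(t)}=\xopt\circ\one_{[n]\setminus B_t}. \]
The following lemma is the usual estimate for one step of measured continuous greedy, with $\vo^{(t)}$ in the role of $\xopt$.

\begin{lemma}
\label{lem:gain}
For every iteration $t$, we have
\[ f(\vx^{(t+1)})\ge(1-\eta)f(\vx^{(t)})+\eta(1-\eta)^tf(\vo^{(t)})-2\eps\eta f(\xopt). \]
\end{lemma}
\begin{proof}
We drop the superscript $t$, and we let $\vx'=\vx^{(t+1)}$ and $\vw=(\one-\vz)\circ\vo$. We claim that
\begin{equation}
\label{eq:compare}
\langle\nabla f(\vz),\vv\rangle\ge\langle\nabla f(\vz),\vw\rangle.
\end{equation}
Consider the point $(1-\theta)\vv+\theta\vw$ for a small $\theta>0$. Since $\zero\le\vw\le\xopt$ and $\vw\le\one-\vx$, the vector $\vw$ satisfies the first two constraints on line~\ref{line:lp}, and by convexity so does this point. The point also obeys the growth limit: for $i\in B_t$ because $\vw_i=0$, and for $i\notin B_t$ because the limit is slack at $\vv$ and $\theta$ is small. Hence its objective value is at most that of $\vv$, which proves~\eqref{eq:compare}.

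We now have:
\begin{align*}
\frac{f(\vx')-f(\vx)}{\eta}
&\overset{(a)}{\ge}\langle\nabla f(\vx'),\vv\rangle
\overset{(b)}{\ge}\langle\nabla f(\vz),\vv\rangle
\overset{(c)}{\ge}f(\vz+\vw)-f(\vz)\\
&\overset{(d)}{\ge}(1-\|\vz\|_\infty)f(\vo)-(1+\eps)f(\vx)\\
&\overset{(e)}{\ge}(1-\eta)^tf(\vo)-f(\vx)-2\eps f(\xopt).
\end{align*}
Step (a) is part (1) of Lemma~\ref{lem:concave}. Step (b) holds by DR-submodularity, since $\vx'\le\vz$ and $\vv\ge\zero$. Step (c) combines~\eqref{eq:compare} with part (1) of Lemma~\ref{lem:concave}, and step (d) uses parts (3) and (2). Step (e) follows from Lemma~\ref{lem:invariants} and the fact that $\vo$ and $\vx$ are feasible, so that their values are at most $f(\xopt)$.
\end{proof}

Let $R$ be the largest number of iterations in which a single coordinate is blocked. We show next that the vectors $\vo^{(t)}$ are nearly optimal on average when $R$ is small compared to $T$. This is a form of the sampling lemmas of~\cite{FMV11,BFNS14}, and we include the short proof.

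\begin{lemma}
\label{lem:average}
We have $\sum_{t=1}^{T-1}f(\vo^{(t)})\ge(T-1-R)f(\xopt)$.
\end{lemma}
\begin{proof}
For $A\subseteq[n]$, let $F(A)=f(\xopt\circ\one_A)$, and let $m_i=F([i])-F([i-1])$, where $[0]=\emptyset$. Then $f(\xopt)=f(\zero)+\sum_im_i$. By diminishing returns and the optimality of $\xopt$, we have $m_i\ge F([n])-F([n]\setminus\{i\})\ge0$. Adding the elements of a set $A$ in increasing order and using diminishing returns again, we get $F(A)\ge f(\zero)+\sum_{i\in A}m_i$. Now sum this inequality over the $T-1$ sets $A=[n]\setminus B_t$. Each of the non-negative terms $f(\zero),m_1,\dots,m_n$ appears at least $T-1-R$ times.
\end{proof}

\begin{theorem}
\label{thm:approx}
The output of Algorithm~\ref{alg:main} satisfies
\[ f(\vx^{(T)})\ge\left(\frac1e-\frac{R+1}{eT}-2\eps\right)f(\xopt). \]
\end{theorem}
\begin{proof}
Multiply the inequality of Lemma~\ref{lem:gain} by $(1-\eta)^{T-1-t}$ and sum over $t=1,\dots,T-1$. The values of the iterates telescope, and every $f(\vo^{(t)})$ receives the same weight. Since $f(\vx^{(1)})\ge0$, we obtain
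\[ f(\vx^{(T)})\ge\frac{(1-\eta)^{T-1}}{T}\sum_{t=1}^{T-1}f(\vo^{(t)})-2\eps f(\xopt). \]
It remains to apply $(1-\eta)^{T-1}\ge1/e$ and Lemma~\ref{lem:average}.
\end{proof}

\section{Analysis of the number of iterations}
\label{sec:iters}

We finish by showing that our choice of $T$ is large enough.

\begin{lemma}
\label{lem:blocked}
We have $R+1\le\frac{11}{5}\eps T$.
\end{lemma}
\begin{proof}
Coordinate $i$ starts at $\vu_i/(nT)>0$, never decreases, and never exceeds $\vu_i$. It is multiplied by $1+\eps$ whenever it is blocked. Therefore $(1+\eps)^R\le nT$, and $R\le2\ln(nT)/\eps$.

Let $L=\ln(n/\eps)$, so that $1\le L\le n/\eps$. We have $T\le6L/\eps^2$, which gives $nT\le6(n/\eps)^3$ and $\ln(nT)\le5L$. Hence $R+1\le11L/\eps\le\frac{11}{5}\eps T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} is deterministic, and it evaluates $T-1=O(\log(n/\eps)/\eps^2)$ gradients. Its output is feasible by Lemma~\ref{lem:invariants}. Since $11/5<e$, Theorem~\ref{thm:approx} and Lemma~\ref{lem:blocked} show that the output has value at least $(1/e-3\eps)f(\xopt)$. For a target accuracy $\eps<1/e$, we run the algorithm with parameter $\eps/3$. For $\eps\ge1/e$, we return $\zero$.
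\end{proof}

\appendix

\section{Other constraints and monotone objectives}
\label{app:general}

This section is not needed for Theorem~\ref{thm:main}. It records what the same argument gives in greater generality.

\begin{theorem}
\label{thm:general}
Let $P\subseteq[0,1]^n$ be non-empty, compact, convex, and down-closed, and suppose that we can maximize linear functions over the intersection of $P$ with a box. Let $f\colon[0,1]^n\to\R_+$ be differentiable and DR-submodular, and let $\eps\in(0,1/e)$. Using $O(\log(n/\eps)/\eps^2)$ evaluations of $\nabla f$, we can deterministically find a $1/e-3\eps$ approximation to $\max_{\vx\in P}f(\vx)$. If $f$ is monotone, the same solution is a $1-1/e-4\eps$ approximation.
\end{theorem}
\begin{proof}
Let $\vu_i=\max\{\vx_i\colon\vx\in P\}$, and discard the coordinates with $\vu_i=0$. (If none remain, return $\zero$.) Down-closedness gives $\vu_i\one_{\{i\}}\in P$ for every $i$, and then convexity gives $\vu/n\in P$. Thus $P$ and $\vu$ have all the properties listed in the preliminaries, and Sections~\ref{sec:approx} and~\ref{sec:iters} apply to Algorithm~\ref{alg:main} without change.

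Now suppose that $f$ is monotone. In the proof of Lemma~\ref{lem:gain} we have $\vz+\vw\ge\vo$, so step (d) can use $f(\vz+\vw)\ge f(\vo)$. The conclusion becomes
\[ f(\vx^{(t+1)})\ge(1-\eta)f(\vx^{(t)})+\eta f(\vo^{(t)})-\eps\eta f(\xopt). \]
The differences $f(\xopt)-f(\vo^{(t)})$ are non-negative, and their sum is at most $Rf(\xopt)$ by Lemma~\ref{lem:average}. Summing with the same weights as in Theorem~\ref{thm:approx}, we obtain
\[ f(\vx^{(T)})\ge\left(1-(1-\eta)^{T-1}-\eta R-\eps\right)f(\xopt). \]
Since $(1-\eta)^{T-1}\le(1-\eta)^T+\eta\le1/e+\eta$, the claim follows from Lemma~\ref{lem:blocked}.
\end{proof}

For comparison, the algorithms of~\cite{ENV19} for non-monotone objectives use $O(\log^2n/\eps^3)$ rounds for a matroid polytope and $O(\log(n/\eps)\log(1/\eps)\log(n+m)/\eps^2)$ rounds for $m$ packing constraints. Theorem~\ref{thm:general} lowers both bounds on the number of oracle rounds. For a general $P$, we make no claim about the parallel time needed to solve the linear program on line~\ref{line:lp}.

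\end{document}
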